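\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bfa}{{\boldsymbol{a}}}
\newcommand{\bfb}{{\boldsymbol{b}}}
\newcommand{\bfc}{{\boldsymbol{c}}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ad}{ad}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
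\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\title{Local Generators and a Presentation for the Multiset Partition Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract} The partition algebra is generated by diagrams that involve at most two strands, whereas Wilson's generators for the multiset partition algebra $\MP_{r,k}$ involve up to $r$ strands. We determine exactly how many strands are needed, for all $r$ and $k$ and every value of the parameter in characteristic zero. Two strands suffice if and only if $r<k(k+2)(k+3)$. For $m\geq2$, $m$ strands suffice if and only if $r$ is less than the size of the smallest solution of a weighted Prouhet--Tarry--Escott system. For fixed $k$, the number of strands needed is therefore unbounded, but it is $O(r^{1/(2k+3)}\log r)$. We also give a finite presentation of $\MP_{r,k}$ at every parameter and show that two explicit elements generate it.

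\section{Introduction}

The symmetric group $\SG_n$ permutes a basis of an $n$-dimensional space $V_n$, and so it acts on $V_n^{\otimes r}$. By work of Jones and Martin \cite{Jo,Ma}, the centralizer of this action is a quotient of the partition algebra $P_r(n)$, and equals it when $n\geq 2r$. Halverson and Ram \cite{HR} gave a presentation of $P_r(n)$ in which each generator differs from the identity diagram on at most two strands, however large $r$ is.

The Howe-dual setting replaces $V_n^{\otimes r}$ by the space $\PP^r(V_{n,k})$ of degree $r$ polynomials in the entries of an $n\times k$ matrix. Here Orellana and Zabrocki \cite{OZ} introduced the multiset partition algebra $\MP_{r,k}(n)$; see also \cite{NPS}. Wilson \cite{Wi} realized it as a painted partition algebra and constructed its diagram-like basis. For $k=1$, the representation theory at all nonzero parameters was worked out in \cite{OMR}.

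In \cite[Section 7]{Wi}, Wilson proves for $n\geq 2r$ that $\MP_{r,k}(n)$ is generated by a set $\Theta$ of diagram-like basis elements. This set contains diagrams joining $i$ strands into one block for every $i\leq r$, and no relations are given. Call a diagram \emph{$m$-local} if it has at least $r-m$ vertical bars, and let $\Theta_m$ be the set of $m$-local members of $\Theta$. For all $r,k\geq1$ and any parameter $\delta$ in a field of characteristic zero, we strengthen Wilson's theorem in three ways.
\begin{enumerate}
\item[(a)] We give a finite presentation of $\MP_{r,k}(\delta)$ (Theorem \ref{thm:pres}).
\item[(b)] For $m\geq2$, we prove that $\Theta_m$ generates $\MP_{r,k}(\delta)$ if and only if $r<\rho_k(m)$, where $\rho_k(m)$ is the integer of Definition \ref{def:rho}. When $r\geq\rho_k(m)$, even the set of all $m$-local diagrams fails to generate (Theorem \ref{thm:main}). The first value is $\rho_k(2)=k(k+2)(k+3)$.
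\item[(c)] We give two explicit elements that generate $\MP_{r,k}(\delta)$ (Corollary \ref{cor:two}).
\end{enumerate}
The criterion in (b) is exact, but we do not determine the exact growth rate of $\rho_k(m)$. For fixed $k$ we show that, up to logarithms, it lies between $m^{2k+3}$ and $m^{2k+4}$.

Our approach builds on the presentation of Schur algebras by Doty and Giaquinto \cite{DG}. Interpolated versions of that presentation appear in \cite{Ry,DK}, and the underlying duality in complex rank appears in \cite{EA}. In our setting the Chevalley generators used in those works change the degree $r$, so the additional task is to find generators and relations that stay in a single degree. Central obstructions to generation by few-body operators are known for Lie algebras of symmetric quantum gates \cite{Mar,KLC}, and (b) gives an obstruction of a similar kind for an associative algebra. The estimates for $\rho_k(m)$ adapt the counting and Chebyshev arguments used for polynomials with a high-order zero at $1$, as in \cite{BEK}.

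In Section \ref{sec:prelim}, we write diagrams as differential operators and introduce a graded Lie algebra. In Section \ref{sec:pres}, we prove the presentation. In Section \ref{sec:two}, we show that the algebra generated by $\Theta_2$ contains a large ideal. In Section \ref{sec:gen}, we describe the quotient by this ideal and deduce (b) and (c). Section \ref{sec:rho} studies the numbers $\rho_k(m)$.

\section{Preliminaries and Definitions}\label{sec:prelim}

Throughout, $\K$ is a field of characteristic zero, $\delta\in\K$, and $r,k\geq1$. A product of subspaces of an algebra means the span of the products of their elements.

\subsection{Diagrams as Differential Operators}

For $\alpha\in\N^k$, write $|\alpha|=\sum\alpha_j$ and $\alpha!=\prod\alpha_j!$. Let $\iota_1,\dots,\iota_k$ be the unit vectors. We record a block of a multiset partition as a pair $(\alpha,\beta)\neq(0,0)$, where $\alpha$ counts the colors on top and $\beta$ counts those on the bottom. A \emph{vertical bar} is a block $(\iota_j,\iota_j)$. A multiset partition $\pi$ with blocks $(\alpha_1,\beta_1),\dots,(\alpha_l,\beta_l)$ has \emph{type} $(\sum|\alpha_j|,\sum|\beta_j|)$ and \emph{bottom content} $\sum\beta_j$.

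For $\bfa\in\N^k$, let $s_\bfa$ be the average of the Young subgroup $\SG_\bfa$. Let $P(s,t)$ be the span of the set partition diagrams with $s$ bottom and $t$ top vertices, composed with loop parameter $\delta$. As in \cite[Sections 3--5]{Wi}, the spaces
\[\bigoplus_{|\bfa|=t,\ |\bfb|=s}s_\bfa P(s,t)s_\bfb\]
have diagram-like bases $\{\DD_\pi\}$ indexed by the multiset partitions of type $(t,s)$. They are the morphism spaces of a category whose objects are the \emph{degrees} $s\geq0$. We regard negative degrees as zero objects. The endomorphism algebra of $s$ is Wilson's painted partition algebra, which we take as the definition of
\[A_s=\MP_{s,k}(\delta).\]

When $\delta=n$ is a positive integer, this category acts on the spaces $\PP^s=\PP^s(V_{n,k})$. The $\DD_\pi$ of type $(t,s)$ span $\Hom_{\SG_n}(\PP^s,\PP^t)$ and are linearly independent for $n\geq s+t$, because the same is true of set partition diagrams on tensor powers \cite[Section 2]{CO}. Since the structure constants are polynomials in $\delta$, we have the following \emph{interpolation principle}. A family of operators $\sum c_\pi(n)\DD_\pi$ with $c_\pi\in\Q[n]$ defines a morphism for every $\delta$, and an identity between such families that holds for all large $n$ holds for every $\delta$. If $\delta\neq0$, we may allow $c_\pi\in\Q[n,n^{-1}]$.

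Write $x_i^\alpha=\prod_jx_{ij}^{\alpha_j}$, define $\partial_i^\beta$ similarly, and put
\[T(\pi)=\sum_{i_1,\dots,i_l=1}^n x_{i_1}^{\alpha_1}\cdots x_{i_l}^{\alpha_l}\,\partial_{i_1}^{\beta_1}\cdots\partial_{i_l}^{\beta_l}.\]
For a single block we write $T(\alpha,\beta)$, and we set $T(0,0)=n$. The symmetric tensor attached to a polynomial of multidegree $\bfb$ has as its coordinates the derivatives of multi-order $\bfb$, divided by $\bfb!$. Hence $T(\pi)=\bfb!\,\DD_\pi$ on $\PP^{|\bfb|}$ when $\pi$ has bottom content $\bfb$. If $\pi$ is obtained from $\sigma$ by adding $\bfc_j$ vertical bars of each color $j$, then Euler's identity gives
\begin{equation}\label{eq:bars}
\DD_\pi=\frac{\bfc!}{\bfb!}\,T(\sigma)s_\bfb.
\end{equation}
In particular, each $T(\sigma)$ defines a morphism out of every degree.

\begin{defi}
The set $\Theta_m\subseteq A_r$ consists of the $\DD_\pi$ for which $\pi$ is obtained by adding vertical bars either to a pair of singletons $(\iota_i,0),(0,\iota_j)$ or to one block $(\alpha,\beta)$ with $1\leq|\alpha|=|\beta|\leq m$. Wilson's generating set is $\Theta_r$.
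\end{defi}

Let $A_s^{(m)}$ be the unital subalgebra of $A_s$ generated by
\[p_{ij}=T(\iota_i,0)T(0,\iota_j)\qquad\text{and}\qquad T(\alpha,\beta)\quad(1\leq|\alpha|=|\beta|\leq m).\]
The idempotents $s_\bfb$ sum to $1$ and are polynomials in the $T(\iota_j,\iota_j)$. So by \eqref{eq:bars}, $A_r^{(m)}$ is the algebra generated by $\Theta_m$.

\begin{exam}
For $k=1$, the algebra $A_r^{(2)}$ is generated by $(\sum_ix_i)(\sum_i\partial_i)$ and $\sum_ix_i^2\partial_i^2$.
\end{exam}

\subsection{A Graded Lie Algebra}

A \emph{label} is an $\alpha\in\N^k$ whose \emph{degree} $|\alpha|$ is at most $r+3$. Let $F_u$ be the space of degree $u$ polynomials in $k$ variables, and set
\[F=F_0\oplus\dots\oplus F_{r+3},\qquad \g=\mathfrak{gl}(F),\qquad U=U(\g).\]
The monomial basis of $F$ gives matrix units $E_{\alpha\beta}$ indexed by labels. Put $H_\alpha=E_{\alpha\alpha}$. Grade $\g=\bigoplus\g_j$ and $U=\bigoplus U_j$ by $\deg E_{\alpha\beta}=|\alpha|-|\beta|$. Then $\g_0=\bigoplus\mathfrak{gl}(F_u)$, and the subalgebras $\g_{>0}$ and $\g_{<0}$ are generated by $\g_1$ and $\g_{-1}$ respectively. We write $y\circ z$ for composition in $\End(F)$, to distinguish it from the product in $U$.

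Let $E_{\alpha\beta}^{(i)}$ act on a monomial in the $x_{ij}$ as follows. If the factor coming from row $i$ is exactly $x_i^\beta$, replace it by $x_i^\alpha$, and otherwise return $0$. Then $E_{\alpha\beta}\mapsto\sum_iE^{(i)}_{\alpha\beta}$ is an action of $\g$. On a given $\PP^s$, this operator is a combination of the $T(\alpha+\gamma,\beta+\gamma)$ with rational coefficients independent of $n$. By interpolation, elements of $U_j$ give morphisms $s\to s+j$ for every $\delta$, compatibly with multiplication. We use the same symbols for these morphisms. Between degrees at most $r+3$, the morphism $T(\alpha,\beta)$ is given by the element of $\g$ obtained by truncating the operator $x^\alpha\partial^\beta$ to $F$.

A \emph{weight} $\mu=\sum\mu_\alpha\eps_\alpha$ is a list of eigenvalues for the $H_\alpha$, and its \emph{degree} is $\sum|\alpha|\mu_\alpha$. It is \emph{admissible} if $\mu_\alpha\in\N$ for all $\alpha\neq0$ and $\sum\mu_\alpha=\delta$. The operator $H_\alpha$ counts the rows of a monomial with exponent $\alpha$. Hence for $s\leq r+3$, the identity of $A_s$ is a sum of orthogonal weight idempotents $1_\mu$, indexed by the admissible weights of degree $s$.

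\begin{lemma}\label{lem:onto}
For $s\leq r$, the homomorphism $U_0\to A_s$ is surjective.
\end{lemma}

\begin{proof}
For a multiset $M$ of pairs of labels $(\alpha_j,\beta_j)$, let $Y(M)$ be the sum of $\prod_jE^{(i_j)}_{\alpha_j\beta_j}$ over all sequences of distinct indices $i_j$. Then
\[E_{\alpha\beta}Y(M)=Y(M\uplus\{(\alpha,\beta)\})+\sum_{j:\,\alpha_j=\beta}Y(M_j),\]
where $M_j$ is $M$ with $\alpha_j$ replaced by $\alpha$. By induction, $Y(M)$ is the image of a homogeneous element of $U$ that does not depend on $n$.

Let $\pi$ have type $(s,s)$, and group the terms of $T(\pi)$ according to which indices coincide. On $\PP^s$, each group equals $Y(\pi')\prod_{(\alpha,\beta)\in\pi'}\beta!$ for the corresponding coarsening $\pi'$ of $\pi$. By interpolation, $\DD_\pi$ is in the image of $U_0$ for every $\delta$.
\end{proof}

We will also need two $\mathfrak{sl}_2$ identities, both proved by induction on $J$. If $e=E_{\gamma\alpha}$, $f=E_{\alpha\gamma}$ and $h=[f,e]=H_\alpha-H_\gamma$, then
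\begin{equation}\label{eq:sl2}
f^Je^J=\prod_{j=1}^{J}\bigl(ef+j(h-j+1)\bigr),\qquad
e^Jf^J=\prod_{j=0}^{J-1}\bigl(ef-j(h+j+1)\bigr).
\end{equation}

\section{A Presentation}\label{sec:pres}

Our generators are the elements of $\g_0$ together with symbols $X(e,f)$, bilinear in $e\in\g_1$ and $f\in\g_{-1}$. Taking matrix units gives a finite generating set. The symbol $X(e,f)$ stands for the product $ef$. To express longer products, put $h_i=[f_1,e_i]$ and define the multilinear expressions
\begin{align*}
\langle e_1e_2|f_1f_2\rangle={}&X(e_1,f_1)X(e_2,f_2)-h_2X(e_1,f_2)+X([h_2,e_1],f_2),\\
\langle e_1e_2e_3|f_1f_2f_3\rangle={}&X(e_1,f_1)\langle e_2e_3|f_2f_3\rangle-h_2\langle e_1e_3|f_2f_3\rangle-h_3\langle e_1e_2|f_2f_3\rangle\\
&+\bigl\langle[h_2,e_1]e_3+[h_3,e_1]e_2+e_1[h_3,e_2]\,\big|\,f_2f_3\bigr\rangle.
\end{align*}
When $X(e,f)$ is replaced by $ef$, these become $e_1e_2f_1f_2$ and $e_1e_2e_3f_1f_2f_3$. The relations are the following.
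\begin{enumerate}
\item[(R1)] $hh'-h'h=[h,h']$ for $h,h'\in\g_0$.
\item[(R2)] $hX(e,f)-X(e,f)h=X([h,e],f)+X(e,[h,f])$ for $h\in\g_0$.
\item[(R3)] $\langle ee'-e'e|f_1f_2\rangle=0$ for commuting matrix units $e,e'\in\g_1$, and $\langle e_1e_2|ff'-f'f\rangle=0$ for commuting matrix units $f,f'\in\g_{-1}$.
\item[(R4)] Only when $k=1$: for noncommuting matrix units $e,e'\in\g_1$ and noncommuting matrix units $f,f'\in\g_{-1}$,
\[\langle eee'-2ee'e+e'ee|f_1f_2f_3\rangle=0=\langle e_1e_2e_3|fff'-2ff'f+f'ff\rangle.\]
\item[(R5)] $\sum H_\alpha=\delta$, $\sum|\alpha|H_\alpha=r$, and $\prod_{j=0}^r(H_\alpha-j)=0$ for $\alpha\neq0$.
\item[(R6)] For $\alpha\neq0$ and $|\gamma|=|\alpha|+1$, with $X=X(E_{\gamma\alpha},E_{\alpha\gamma})$ and $h=H_\alpha-H_\gamma$,
\[\prod_{j=1}^{r+1}\bigl(X+j(h-j+1)\bigr)=0=\prod_{j=0}^{r}\bigl(X-j(h+j+1)\bigr).\]
\end{enumerate}

\begin{exam}
Let $k=1$ and $X_{uv}=X(E_{u+1,u},E_{v,v+1})$. If $|u-u'|\neq1$ and $v\notin\{u,u'\}$, then (R3) says that $X_{uv}X_{u'v'}=X_{u'v}X_{uv'}$.
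\end{exam}

\subsection{The Degree Zero Part of the Enveloping Algebra}

\begin{lemma}\label{lem:U0}
Under $X(e,f)\mapsto ef$, the relations \textup{(R1)--(R4)} present $U_0$.
\end{lemma}

\begin{proof}
Following the construction for local Lie algebras in \cite{K68}, let $\tilde U$ be generated by the space $\g_{-1}\oplus\g_0\oplus\g_1$, subject to $yz-zy=[y,z]$ for $y\in\g_i$ and $z\in\g_j$ with $|i+j|\leq1$. Let $\mathcal T^\pm$ be the tensor algebra of $\g_{\pm1}$. Multiplication gives linear isomorphisms
\[\tilde U\cong\mathcal T^+\otimes\mathcal T^-\otimes U(\g_0),\qquad U\cong U(\g_{>0})\otimes U(\g_{<0})\otimes U(\g_0).\]
The second is the PBW theorem. The first follows in the same way from the diamond lemma \cite{Be}, since every overlap is resolved by the Jacobi identity.

Thus $\tilde U_0$ is spanned by the elements $e_1\cdots e_lf_1\cdots f_lu$ with $u\in U(\g_0)$. We call $l$ the \emph{length}. Such an element equals $(e_1f_1)\cdots(e_lf_l)u$ modulo terms of smaller length. The algebra defined by (R1) and (R2) is spanned by the products $X(e_1,f_1)\cdots X(e_l,f_l)u$, with the $e_i,f_i$ matrix units and $u$ a PBW monomial. These map to a basis of $\tilde U_0$, so (R1) and (R2) present $\tilde U_0$.

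Let $K^+$ be the kernel of $\mathcal T^+\to U(\g_{>0})$. Let $W^+\subseteq K^+$ be the $\ad\g_0$-module generated by the expressions in $e,e'$ that occur in (R3) and (R4). Define $K^-$ and $W^-$ similarly. We claim that $W^\pm$ generates $K^\pm$ as an ideal.

Order the labels so that degrees weakly increase. Let $\fn=\Span\{E_{\alpha\beta}:\alpha>\beta\}$ and $\fn_0=\fn\cap\g_0$. The algebra $U(\fn)$ is presented by its Chevalley generators and the Serre relations \cite[Theorem 9.11]{Kac}. We check these relations in the smash product $(\mathcal T^+/(W^+))\rtimes U(\fn_0)$. Those of degree $0$ or $1$ hold by construction. Those of degree $2$ say that two matrix units in $\g_1$ commute, as in (R3). Those of degree $3$ involve two adjacent Chevalley generators in $\g_1$. This happens only for $k=1$, and is covered by (R4). The Chevalley generators generate the smash product, so it is a quotient of $U(\fn)$. Its natural map to $U(\fn)$ is inverse to this quotient map. This proves the claim for $K^+$, and $K^-$ is symmetric.

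Let $K$ be the kernel of $\tilde U_0\to U_0$, and let $K'\subseteq K$ be the ideal generated by (R3) and (R4). Because $K'$ is stable under $\ad\g_0$, it contains $wz$ for all homogeneous $w\in W^+$ and $z\in\mathcal T^-$ of opposite degrees. By the two decompositions above, the elements of $K$ of length at most $l$ are spanned by the elements
\[ywy'\,z_1z_2z_3\,u\]
of length at most $l$, together with their analogues for $W^-$. Here $w\in W^+$ is homogeneous, $y,y'$ are words in $\g_1$, and $z_1,z_2,z_3$ are words in $\g_{-1}$ with the same numbers of letters as $y,w,y'$. The displayed element differs from $(yz_1)(wz_2)(y'z_3)u\in K'$ by an element of $K$ of smaller length. By induction, $K=K'$.
\end{proof}

In particular, $\g_0$ and $\g_1\g_{-1}$ generate $A_s$ for each $s\leq r$.

\subsection{Recovering the Other Degrees}

Let $\hat A$ be the algebra defined by (R1)--(R6). By Lemma \ref{lem:U0} and \eqref{eq:sl2}, it is the quotient of $U_0$ by (R5) and the relations
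\begin{equation}\label{eq:string}
E_{\alpha\gamma}^JE_{\gamma\alpha}^J=0=E_{\gamma\alpha}^JE_{\alpha\gamma}^J\qquad(J>r,\ \alpha\neq0,\ |\gamma|=|\alpha|+1).
\end{equation}
By (R5), its identity is the sum of weight idempotents $1_\mu$ over the admissible weights $\mu$ of degree $r$.

To bound $\dim\hat A$, we embed $\hat A$ in a $\g$-module. The module $U\otimes_{U_0}\hat A$ is graded. The vectors $v$ of degree $j$ with $U_{-j}v=0$, for varying $j$, span a submodule. Let $L=\bigoplus L_j$ be the quotient. Then $L_0=\hat A$ generates $L$, and the weights of $L_j$ have degree $r+j$. Moreover, $v\in L_j$ is zero whenever $U_{-j}v=0$.

\begin{lemma}\label{lem:nil}
If $\alpha\neq0$ and $|\gamma|=|\alpha|+1$, then $e=E_{\gamma\alpha}$ and $f=E_{\alpha\gamma}$ act locally nilpotently on $L$.
\end{lemma}

\begin{proof}
Let $\fa=\Span\{E_{\alpha\beta}:|\beta|=|\gamma|\}$, which is abelian. Let $\fb$ be the span of the other matrix units in $\g_{<0}$. For $\beta\neq\gamma$ with $|\beta|=|\gamma|$, the derivation $\ad E_{\gamma\beta}$ sends $f$ to $-E_{\alpha\beta}$, and it kills $e$ and the other matrix units of $\fa$. Applying these derivations to \eqref{eq:string} gives
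\begin{equation}\label{eq:polar}
\fa^ie^i=0\quad\text{in $\hat A$, for all $i>r$.}
\end{equation}

Let $w\in L_0$ be a weight vector and let $j>4r$. We show that $e^jw=0$. Since $U_{-j}=U_0U(\g_{<0})_{-j}$, it suffices to prove $yae^jw=0$ for every monomial $ya$ of degree $-j$, where $y$ is a product of $c$ matrix units from $\fb$ and $a$ is a product of $i$ matrix units from $\fa$.

Suppose that $yae^jw\neq0$. Its weight is admissible, so at least $j-r$ factors of $ya$ have first index $\alpha$. Each factor of $y$ has degree at most $-1$, and at most $-2$ if its first index is $\alpha$. Hence $j\geq(j-r)+c$. It follows that $c\leq r$ and $i\geq j-2r$.

Direct multiplication of matrices gives
\[[\fa,\fb]\subseteq\fb,\qquad[\fa,[\fa,\fb]]=0,\qquad[e,\fb]\subseteq\g_{\leq0},\qquad[e,[e,\fb]]=0.\]
Now move the factors of $y$ to the right in $yae^j$. Each of them absorbs at most one factor of $a$. We obtain a combination of terms $a'e^{j'}y'$ of degree zero, with $a'\in\fa^{i'}$, with $i'\geq j-3r>r$, and with $y'\in U(\g_{\leq0})$ homogeneous. Comparing degrees gives $j'\geq i'$. Therefore
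\[a'e^{j'}y'w=(a'e^{i'})(e^{j'-i'}y')w=0\]
by \eqref{eq:polar}, which is a contradiction.

The vectors killed by a power of $e$ form a submodule, so $e$ is locally nilpotent on $L$. For $f$, exchange $\alpha$ with $\gamma$, reverse the signs of all degrees, and use the other relation in \eqref{eq:string}.
\end{proof}

\begin{lemma}\label{lem:adm}
Every weight of $L$ is admissible.
\end{lemma}

\begin{proof}
For the pairs in Lemma \ref{lem:nil}, the operators $\exp(e)\exp(-f)\exp(e)$ are defined on $L$. They realize transpositions that generate all permutations of the nonzero labels. Hence the set of weights is stable under these permutations, and by conjugation $E_{\alpha\beta}$ is locally nilpotent for all distinct nonzero $\alpha,\beta$. By $\mathfrak{sl}_2$ theory, if $\nu$ is a weight with $\nu_\alpha>\nu_\beta$ and $\alpha,\beta\neq0$, then $\nu-\eps_\alpha+\eps_\beta$ is a weight. We call this \emph{moving a unit} from $\alpha$ to $\beta$.

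Fix a label $\omega$ of degree $r+3$. We claim that $E_{\beta\omega}L_0=0$ for all $\beta\neq\omega$. If not, then $\mu+\eps_\beta-\eps_\omega$ is a weight of $L$ for some admissible $\mu$ of degree $r$. Among the nonzero labels with $\mu_\alpha>0$, choose $\alpha$ of largest degree $t$, so that $1\leq t\leq r$.
\begin{enumerate}
\item[(i)] Suppose $\beta\neq0$. Unless $|\beta|=r+2$ already, move a unit from $\beta$ to a label of degree $r+2$. Then move a unit from $\alpha$ to a label of degree $t+1$.
\item[(ii)] Suppose $\beta=0$. Move a unit from $\alpha$ to a label of degree $r+1$. Then exchange $\omega$ with a label of degree $r-t+1$. The entry at that label was zero, since $\mu-\eps_\alpha$ has degree $r-t$.
\end{enumerate}
In both cases we reach a weight of degree $r$ with entry $-1$ at a nonzero label. All weights of $L_0$ are admissible, so this is impossible and the claim holds.

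Write $L=UL_0$ using PBW monomials with the $E_{\beta\omega}$, $\beta\neq\omega$, on the right. No other matrix unit decreases the entry at $\omega$, so $\nu_\omega\geq0$ for every weight $\nu$ of $L$. Permuting labels gives the same inequality at every nonzero label.
\end{proof}

\begin{theorem}\label{thm:pres}
For all $r,k\geq1$ and $\delta\in\K$, the algebra $\MP_{r,k}(\delta)$ is presented by $\g_0$ and the symbols $X(e,f)$, subject to \textup{(R1)--(R6)}.
\end{theorem}

\begin{proof}
In a monomial of degree $r$, at most $r$ rows have any given nonzero exponent. So (R5) and \eqref{eq:string} hold in $A_r$, and Lemma \ref{lem:onto} gives a surjection $\hat A\to A_r$.

By the PBW theorem, $\hat A=L_0$ is spanned by the elements
\[\Bigl(\prod_{(\alpha,\beta)\in M}E_{\alpha\beta}\Bigr)1_\mu.\]
Here $\mu$ is admissible of degree $r$, and $M$ is a multiset of pairs of distinct labels with $\sum_M(|\alpha|-|\beta|)=0$. The order of the factors may be chosen separately for each $(M,\mu)$.

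Suppose that for some $\beta\neq0$, more than $\mu_\beta$ pairs in $M$ have second entry $\beta$. Putting those factors on the right makes the element zero by Lemma \ref{lem:adm}. For each remaining $(M,\mu)$ and each $\beta\neq0$, add copies of $(\beta,\beta)$ to $M$ until exactly $\mu_\beta$ pairs have second entry $\beta$. The result is a multiset partition of type $(r,r)$, and it determines $(M,\mu)$. Hence $\dim\hat A\leq\dim A_r$.
\end{proof}

\begin{rema}
Generators that involve a label of degree greater than $r$ are zero in $A_r$. They may therefore be deleted and replaced by $0$ in the relations. The extra labels only serve to keep the list of relations uniform.
\end{rema}

\section{The Algebra Generated on Two Strands}\label{sec:two}

In this section, we show that $A_r^{(2)}$ contains the ideal generated by the $X(e,f)$. Let $\fl_m\subseteq\g_0$ be the Lie algebra generated by the operators $x^\alpha\partial^\beta$ with $1\leq|\alpha|=|\beta|\leq m$. Thus $A_s^{(m)}$ is generated by $\fl_m$ and the $p_{ij}$. Let $\fs=\bigoplus\mathfrak{sl}(F_u)$, and let $N\in\g_0$ act on $F_u$ by $u$. We will use the identity
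\begin{equation}\label{eq:binom}
\binom uj\dim F_u=\binom{j+k-1}{j}\binom{u+k-1}{j+k-1}.
\end{equation}

\begin{lemma}\label{lem:lie}
For $m\geq2$, we have $\fl_m=\fs\oplus\Span\{\binom Nj:1\leq j\leq m\}$.
\end{lemma}

\begin{proof}
For $i\neq j$, we have $x_i\partial_j=\sum_\gamma(\gamma_j+1)E_{\gamma+\iota_i,\gamma+\iota_j}$. For each $l$, the diagonal operator $x^\alpha\mapsto\alpha_i\alpha_lx^\alpha$ lies in $\fl_2$. Its adjoint action on the term indexed by $\gamma$ has eigenvalue $2\gamma_i+1$ if $l=i$, eigenvalue $\gamma_j-\gamma_i$ if $l=j$, and eigenvalue $\gamma_l$ otherwise. These numbers determine $\gamma$, so each $E_{\gamma+\iota_i,\gamma+\iota_j}$ lies in $\fl_2$. These matrix units generate $\fs$.

The quotient $\g_0/\fs$ is abelian, so it remains to compute traces. The trace of $x^\alpha\partial^\beta$ on $F_u$ is zero for $\alpha\neq\beta$, and is $\alpha!\binom{u+k-1}{|\alpha|+k-1}$ for $\alpha=\beta$. By \eqref{eq:binom}, $x^\alpha\partial^\alpha$ is congruent modulo $\fs$ to a nonzero multiple of $\binom N{|\alpha|}$.
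\end{proof}

For the next two lemmas, put $e=T(\iota_1,0)$, $f=T(0,\iota_1)$ and $p=ef$, so that $fe=p+\delta$. Viewing $e$ and $f$ in $\g$, write $e_u\colon F_u\to F_{u+1}$ and $f_u\colon F_{u+1}\to F_u$ for their components. Each $e_u$ is injective and each $f_u$ is surjective. Put $b=N\circ N-N\in\fl_2$. Then
\begin{equation}\label{eq:adb}
[b,e_u]=2ue_u,\qquad[b,f_u]=-2uf_u.
\end{equation}

\begin{lemma}\label{lem:heis}
If $k=1$ and $\delta\neq0$, then $\g_1\g_{-1}\subseteq A_s^{(2)}$ for $1\leq s\leq r$.
\end{lemma}

\begin{proof}
Let $C\subseteq A_{s-1}$ be the unital algebra generated by $fA_s^{(2)}e$. Since
\[e(fa_1e)\cdots(fa_je)f=pa_1p\cdots a_jp,\]
we have $eCf\subseteq A_s^{(2)}$. It suffices to prove that $b\in C$. Indeed, $A_s^{(2)}$ then contains all $b^ieb^jfb^l$. So it contains all $(\ad b)^i(e)\,(\ad b)^j(f)$, and these span $\g_1\g_{-1}$ by \eqref{eq:adb}.

We separate off the center of mass. The operators $y_i=x_i-e/n$ and $\eta_i=\partial_i-f/n$ commute with both $e$ and $f$. They satisfy $\sum y_i=\sum\eta_i=0$ and $\sum y_i\eta_i=N-p/n$. Expanding $b=\sum x_i^2\partial_i^2$ gives
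\[b=Q_0+eQ_1+e^2Q_2+Q_{-1}f+Q_{-2}f^2+\frac4{n^2}\,e\Bigl(N-\frac pn\Bigr)f+\frac{e^2f^2}{n^3}.\]
Here $Q_0,Q_1,Q_2,Q_{-1},Q_{-2}$ are multiples of $\sum y_i^2\eta_i^2$, $\sum y_i\eta_i^2$, $\sum\eta_i^2$, $\sum y_i^2\eta_i$, $\sum y_i^2$ respectively, so they commute with $e$ and $f$. All coefficients lie in $\Q[n,n^{-1}]$, so we may set $n=\delta$.

Call the first five terms $b_0,b_1,b_2,b_{-1},b_{-2}$. Since $e^2f^2=p(p-\delta)$, in each fixed degree $b-\sum b_j$ is a polynomial in $p$. Also
\[[p,b_j]=j\delta b_j,\qquad fb_je=\begin{cases}(p+\delta)b_j&j\geq0,\\ b_j(p+\delta)&j\leq0.\end{cases}\]
The algebra $C$ contains $fe=p+\delta$ and $fbe$. It also contains $fp^ie=(fe)^{i+1}$ for all $i$, and hence $\sum_jfb_je$. The summands have distinct eigenvalues under $\ad p$, so each lies in $C$.

In $A_{s-1}$ we have $\prod_{i=0}^{s-1}(p-i\delta)=e^sf^s=0$. Thus $p+\delta$ is invertible in $C$. It follows that every $b_j$ lies in $C$, and so does $b$.
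\end{proof}

\begin{lemma}\label{lem:peel}
If $k\geq2$ or $\delta=0$, then $\g_1\g_{-1}\subseteq A_s^{(2)}$ for $1\leq s\leq r$.
\end{lemma}

\begin{proof}
Write $B=A_s^{(2)}$. In $A_1$ the space $\g_1\g_{-1}$ is spanned by the $p_{ij}$, so assume $s\geq2$. For $1\leq t\leq s-1$, let $\theta_t\in A_{s-1}$ be the sum of the $1_\mu$ such that $\max\{|\alpha|:\mu_\alpha\neq0\}=t$. These idempotents sum to $1$ and commute with $\g_0$. Put
\[\theta_{\leq t}=\theta_1+\dots+\theta_t,\qquad p_t=e\theta_{\leq t}f.\]
We show that $p_t\in B$ implies $\g_1\theta_t\g_{-1}\subseteq B$. This gives $p_{t-1}\in B$, so the lemma follows by descending induction from $p_{s-1}=p$.

For $|\beta|>t$, we have $E_{\alpha\beta}\theta_{\leq t}=0=\theta_{\leq t}E_{\beta\alpha}$. Taking one commutator therefore gives
\begin{equation}\label{eq:compose}
\begin{aligned}
yz\,\theta_{\leq t}&=(y\circ z)\theta_t&&\text{for }y\in\Hom(F_{t+1},F),\ z\in\g_1,\\
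\theta_{\leq t}\,zy&=\theta_t(z\circ y)&&\text{for }y\in\Hom(F,F_{t+1}),\ z\in\g_{-1}.
\end{aligned}
\end{equation}
In particular, $D:=f_te_t\theta_t=\sum_{|\alpha|=t}(\alpha_1+1)H_\alpha\theta_t$. This element is invertible in $\theta_tA_{s-1}\theta_t$, because it acts on each weight occurring in $\theta_t$ by a positive integer.

Assume that $p_t\in B$. We first prove
\begin{equation}\label{eq:half}
\Hom(F_t,F_{t+1})\theta_tf\subseteq B,\qquad e\theta_t\Hom(F_{t+1},F_t)\subseteq B.
\end{equation}

Suppose $k\geq2$. The off-diagonal matrix units of $\End(F_{t+1})$ lie in $\fl_2$ and generate $\End(F_{t+1})$ under composition. Multiplying $p_t$ repeatedly by them on the left, and using \eqref{eq:compose}, gives $(y\circ e_t)\theta_tf\in B$ for all $y\in\End(F_{t+1})$. Since $e_t$ is injective, this is the first inclusion. The second follows by multiplying on the right, since $f_t$ is surjective.

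Suppose instead that $k=1$ and $\delta=0$. We have $p_t=\sum_{u,v\leq t}e_u\theta_{\leq t}f_v$. By \eqref{eq:adb}, its components with eigenvalues $2t$ and $-2t$ under $\ad b$ are $e_t\theta_tf_0$ and $e_0\theta_tf_t$. So $B$ contains their product $e_t\theta_tQf_t$, where $Q=f_0e_0$.

We claim that $Q$ is invertible in $A_{s-1}$. For an admissible weight $\mu$ of degree $s-1$, we have $f_0^{\mu_1+1}1_\mu=0$. By \eqref{eq:sl2}, the eigenvalues of $Q$ on this weight are among the numbers
\[(j+1)(\mu_0-\mu_1+j),\qquad 0\leq j\leq\mu_1.\]
These are negative, because $\mu_0=-\sum_{u\geq1}\mu_u<0$. This proves the claim.

The map $\phi(a)=e_taD^{-1}f_t$ from $\theta_tA_{s-1}\theta_t$ to $A_s$ is linear and multiplicative, and we have shown that $\phi(QD)\in B$. As $QD$ is invertible, $\theta_t$ is a polynomial in $QD$ without constant term. Hence $\phi(\theta_t)\in B$. By \eqref{eq:compose}, $\phi(\theta_t)p_t=e_t\theta_tf$ and $p_t\phi(\theta_t)=e\theta_tf_t$. This proves \eqref{eq:half} in the second case.

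In either case, the $f'\in\g_{-1}$ with $\Hom(F_t,F_{t+1})\theta_tf'\subseteq B$ form an $\ad\fl_2$-submodule containing $f$. The summands $\Hom(F_{u+1},F_u)$ of $\g_{-1}$ are irreducible under $\fs$ and are separated by $\ad b$. Since $f$ has a nonzero component in each, this submodule is all of $\g_{-1}$. Thus $e_t\theta_t\g_{-1}\subseteq B$, and symmetrically $\g_1\theta_tf_t\subseteq B$. For $e'\in\g_1$, $f'\in\g_{-1}$ and $j\geq1$, we obtain
\[e'D^jf'=(e'\theta_tf_t)(e_t\theta_tf_t)^{j-1}(e_t\theta_tf')\in B.\]
Since $\theta_t$ is a polynomial in $D$ without constant term, $e'\theta_tf'\in B$.
\end{proof}

Let $I$ be the ideal of $A_r$ generated by $\g_1\g_{-1}$.

\begin{theorem}\label{thm:ideal}
For all $r$, $k$ and $\delta$, we have $I\subseteq\g_1A_{r-1}\g_{-1}\subseteq A_r^{(2)}$.
\end{theorem}

\begin{proof}
The middle space is stable under multiplication on either side by $\g_0$ and by $\g_1\g_{-1}$. It is therefore an ideal, which gives the first inclusion.

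Let $S=\{w\in A_{r-1}:\g_1w\g_{-1}\subseteq A_r^{(2)}\}$. By Lemmas \ref{lem:heis} and \ref{lem:peel}, $1\in S$. This settles the case $r=1$, so let $r\geq2$. The identities
\[e'(hw)f'=h(e'wf')-[h,e']wf',\qquad e'(f''e''w)f'=(e'f'')(e''wf')\]
show that $S$ is stable under left multiplication by $\fl_2$ and by $\g_{-1}\g_1$. So $S$ contains the unital subalgebra $C$ of $A_{r-1}$ that these spaces generate.

The element $T(0,\iota_j)T(\iota_i,0)\in C$ differs from $p_{ij}$ by a scalar. Hence $C$ contains $A_{r-1}^{(2)}$, which contains $\g_1\g_{-1}$ by the same two lemmas. It follows that $C$ contains $[\g_1,\g_{-1}]$, the trace zero part of $\g_0$. The identity matrix acts by $\delta$, so $C$ contains $\g_0$. Therefore $C=A_{r-1}$.
\end{proof}

\begin{cor}\label{cor:local}
For $m\geq2$, every $m$-local diagram lies in $A_r^{(m)}$.
\end{cor}

\begin{proof}
By \eqref{eq:bars}, it suffices to treat $T(\sigma)$ for $\sigma$ of type $(j,j)$ with $j\leq m$. We use induction on $j$. Order the blocks so that $|\alpha_i|-|\beta_i|$ weakly decreases. By the Leibniz rule,
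\[T(\alpha_1,\beta_1)\cdots T(\alpha_l,\beta_l)\]
equals $T(\sigma)$ plus a combination of elements $T(\sigma')$ of type $(j',j')$ with $j'<j$. If $|\alpha_i|=|\beta_i|$ for all $i$, this product lies in $A_r^{(m)}$ by definition. Otherwise its first factor is in $\g_{>0}$ and its last is in $\g_{<0}$. It then lies in $\g_1A_{r-1}\g_{-1}$, and Theorem \ref{thm:ideal} applies.
\end{proof}

\section{Generators}\label{sec:gen}

By Theorem \ref{thm:ideal}, whether $\Theta_m$ generates is decided in $A_r/I$. The presentation describes this quotient.

List the nonzero vectors of $\N^k$ as $\alpha^{(1)},\alpha^{(2)},\dots$ in weakly increasing order of degree. For an integer partition $\nu$, put
\[d_j(\nu)=\sum_i\nu_i\binom{|\alpha^{(i)}|}{j},\qquad\Lambda_r=\{\nu:d_1(\nu)=r\}.\]
For $\nu\in\Lambda_r$, let $W_\nu$ be the irreducible $\g_0$-module with highest weight $(\delta-|\nu|)\eps_0+\sum\nu_i\eps_{\alpha^{(i)}}$.

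\begin{lemma}\label{lem:quot}
There is an isomorphism $A_r/I\cong\bigoplus_{\nu\in\Lambda_r}\End(W_\nu)$.
\end{lemma}

\begin{proof}
Set every $X(e,f)$ equal to zero in Theorem \ref{thm:pres}. What remains is the quotient of $U(\g_0)$ by (R5) and the relations
\[\prod_{j=0}^r(H_\alpha-H_\gamma-j)=0\qquad(\alpha\neq0,\ |\gamma|=|\alpha|+1).\]
This algebra is finite-dimensional, and the $H_\alpha$ act diagonalizably on its modules. So it is split semisimple. Its simple modules are the irreducible $\g_0$-modules all of whose weights $\mu$ are admissible of degree $r$ and satisfy $\mu_\alpha\geq\mu_\gamma$ for the pairs above.

In an irreducible $\mathfrak{gl}(F_u)$-module, every entry of a weight lies between the last and the first entry of the highest weight. The condition therefore says exactly that the entries of the highest weight at $\alpha^{(1)},\alpha^{(2)},\dots$ form a partition in $\Lambda_r$.
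\end{proof}

\begin{defi}\label{def:rho}
For $v\geq1$, put $w_v=k\binom{v+k}{k+1}$. Consider the system
\begin{equation}\label{eq:pte}
\sum_{v\geq1}a_vw_vv^j=0\qquad(0\leq j<m)
\end{equation}
in finitely supported integer sequences $(a_v)$. The \emph{size} of a solution is $\frac12\sum|a_v|w_v$. Let $\rho_k(m)$ be the least size of a nonzero solution.
\end{defi}

Thus $\rho_k(m)$ is the least common cardinality of two different multisets of positive integers that have equal power sums in degrees less than $m$, and in which the multiplicity of each $v$ is divisible by $w_v$. Without the divisibility condition, this is the Prouhet--Tarry--Escott problem.

Put $\ell_v=\binom{v+k}k-1$, the number of nonzero vectors of degree at most $v$. For partitions $\nu$ and $\nu'$, let $a_v$ be the number of columns of length $\ell_v$ in $\nu$ minus the number in $\nu'$. Write $\nu\sim_m\nu'$ if $(a_v)$ satisfies \eqref{eq:pte} and the two partitions have equally many columns of every other length.

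\begin{lemma}\label{lem:equiv}
Let $m\geq2$. The modules $W_\nu$ and $W_{\nu'}$ are isomorphic over $\fl_m$ if and only if $\nu\sim_m\nu'$.
\end{lemma}

\begin{proof}
The highest weight of $W_\nu$ for $\fs$ records the differences $\nu_i-\nu_{i+1}$ with $|\alpha^{(i)}|=|\alpha^{(i+1)}|$. These are the numbers of columns of each length other than the $\ell_v$. The element $\binom Nj$ acts on $W_\nu$ by $d_j(\nu)$. By \eqref{eq:binom}, a column of length $\ell_v$ contributes
\[\sum_{u=1}^v\binom uj\dim F_u=\binom{j+k-1}j\binom{v+k}{j+k}\]
to $d_j(\nu)$. For $j=1$ this is $w_v$. In general it is $w_v$ times a polynomial in $v$ of degree exactly $j-1$. So once the other columns agree, the equalities $d_j(\nu)=d_j(\nu')$ for $1\leq j\leq m$ are equivalent to \eqref{eq:pte}. The result follows from Lemma \ref{lem:lie}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $r,k\geq1$, $m\geq2$ and $\delta\in\K$. The following are equivalent.
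\begin{enumerate}
\item[(i)] The set $\Theta_m$ generates $\MP_{r,k}(\delta)$.
\item[(ii)] The $m$-local diagrams generate $\MP_{r,k}(\delta)$.
\item[(iii)] $r<\rho_k(m)$.
\end{enumerate}
For every $r$, the sets in \textup{(i)} and \textup{(ii)} generate the same subalgebra. Its codimension is
\[\sum_{[\nu]\in\Lambda_r/\sim_m}\bigl(\#[\nu]-1\bigr)(\dim W_\nu)^2.\]
\end{theorem}

\begin{proof}
Both sets generate $A_r^{(m)}$ by Corollary \ref{cor:local}, and this algebra contains $I$ by Theorem \ref{thm:ideal}. Since $p_{ij}\in I$, the quotient $A_r^{(m)}/I$ is the image of $U(\fl_m)$ in $\bigoplus\End(W_\nu)$. Each $W_\nu$ is absolutely irreducible over $\fs\subseteq\fl_m$. By the density theorem and Lemma \ref{lem:equiv}, the image consists of one full matrix algebra for each equivalence class. This gives the codimension formula.

It remains to show that some class has two elements exactly when $r\geq\rho_k(m)$. If $\nu\sim_m\nu'$ are distinct elements of $\Lambda_r$, then $(a_v)$ is a nonzero solution of \eqref{eq:pte}. Its size is $\sum_{a_v>0}a_vw_v\leq d_1(\nu)=r$.

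Conversely, take a nonzero solution of size $\rho\leq r$. Give $\nu$ exactly $\max(a_v,0)$ columns of length $\ell_v$, and give $\nu'$ exactly $\max(-a_v,0)$ such columns. Then add $r-\rho$ columns of length one to both. The resulting partitions are distinct, equivalent, and in $\Lambda_r$.
\end{proof}

\begin{rema}
For $r\geq2$, the $1$-local diagrams never generate, because their products only involve blocks with at most one top vertex. For $r=1$, every diagram is $1$-local.
\end{rema}

\begin{exam}
Let $k=1$, $m=2$ and $r=12$. The only nontrivial class is $\{(4,4),(7,1,1)\}$, so $\Theta_2$ generates a subalgebra of codimension one.

This can be seen on polynomials. Using disjoint sets of variables, let $g$ be a product of four Vandermonde determinants in three variables each. Let $g'$ be the product of a Vandermonde determinant in four variables with six differences $x_i-x_j$. Both have degree $12$, both are killed by $\g_{<0}$, and both have eigenvalue $8$ under $\sum x_i^2\partial_i^2$. So every $2$-local diagram acts on $g$ and $g'$ by the same scalar. However, $\sum x_i^3\partial_i^3$ acts on them by $0$ and $6$.
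\end{exam}

For $n<2r$, the centralizer algebra is a proper quotient of $\MP_{r,k}(n)$, and fewer strands may suffice. The same argument gives the exact answer there.

\begin{cor}
Let $\K=\C$, $n\geq1$ and $m\geq2$. The $m$-local diagrams, or equivalently $\Theta_m$, generate $\End_{\SG_n}(\PP^r(V_{n,k}))$ if and only if the partitions $\nu\in\Lambda_r$ with $|\nu|+\nu_1\leq n$ are pairwise inequivalent under $\sim_m$.
\end{cor}

\begin{proof}
The centralizer is a semisimple quotient of $A_r$. Modulo the image of $I$, it is $\bigoplus\End(W_\nu)$, summed over the $A_r$-modules $W_\nu$ that occur in $\PP^r$.

Declare the monomials to be orthonormal. Then $E_{\alpha\beta}$ is adjoint to $E_{\beta\alpha}$, so a vector killed by $\g_1\g_{-1}$ is killed by $\g_{-1}$. Conversely, a vector killed by $\g_{-1}$ is killed by $I$, by Theorem \ref{thm:ideal}. Now $\PP^r$ is the degree $r$ part of $F^{\otimes n}$. Hence $W_\nu$ occurs exactly when $F^{\otimes n}$ has a $\g$-highest weight vector of weight $(n-|\nu|,\nu_1,\nu_2,\dots)$. By Schur--Weyl duality, this happens exactly when $n-|\nu|\geq\nu_1$. We conclude as in Theorem \ref{thm:main}.
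\end{proof}

If linear combinations of diagrams are allowed as generators, the number needed does not grow at all.

\begin{cor}\label{cor:two}
For all $r$, $k$ and $\delta$, the algebra $\MP_{r,k}(\delta)$ is generated by
\[y=p_{11}+\sum_{i\neq j}T(\iota_i,\iota_j)\qquad\text{and}\qquad z=\sum_{i:\,|\alpha^{(i)}|\leq r}(r+1)^iH_{\alpha^{(i)}}.\]
\end{cor}

\begin{proof}
The element $z$ takes distinct values on the admissible weights of degree $r$, so each $H_\alpha$ is a polynomial in $z$. Decomposing $y$ under the adjoint action of the diagonal elements $T(\iota_l,\iota_l)$ gives $p_{11}$ and each $T(\iota_i,\iota_j)$. Commutators of these give all the $p_{ij}$.

Decomposing $T(\iota_i,\iota_j)$ under the $\ad H_\alpha$ gives the matrix units $E_{\gamma+\iota_i,\gamma+\iota_j}$. Together with the $H_\alpha$, these generate $\g_0$. So the algebra generated by $y$ and $z$ contains $\g_0$ and $A_r^{(2)}\supseteq\g_1\g_{-1}$, and hence it is $A_r$.
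\end{proof}

\section{The Size of the Threshold}\label{sec:rho}

We begin with some exact values of $\rho_k(m)$.

\begin{prop}\label{prop:exact}
We have $\rho_k(m)\leq2^{m-1}k\binom{m+k+1}{m}$. Equality holds if $m=2$ or if $k\geq2^{m-1}(m+1)$. In particular, $\Theta_2$ generates $\MP_{r,k}(\delta)$ if and only if $r<k(k+2)(k+3)$.
\end{prop}

\begin{proof}
Put $a_v=(-1)^v\binom{m+k+1}{v+k}$ for $1\leq v\leq m+1$. Then $a_vw_v=(-1)^v\binom m{v-1}w_{m+1}$, so this is a solution of size $2^{m-1}w_{m+1}$. The solutions supported in $[1,m+1]$ lie on a line, by Vandermonde's determinant. As $a_{m+1}=\pm1$, they are all integer multiples of this one.

Any other solution has size at least
\[w_{m+2}=\frac{m+k+2}{m+1}\,w_{m+1}.\]
This proves equality for $k\geq2^{m-1}(m+1)$, and for $m=2$ with $k\geq2$.

For $m=2$ and $k=1$, the numbers $w_v$ are $1,3,6,10,15,\dots$. A nonzero solution of size less than $12$ must be supported in $[1,4]$ and, up to sign, have $a_4=1$. Eliminating $a_1$ gives $a_2+4a_3=-10$. The negative terms among $3a_2$ and $6a_3$ then have absolute values totaling at least $15$, a contradiction.
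\end{proof}

\begin{theorem}\label{thm:growth}
For each $k$ there are constants $c,C>0$ such that, for all $m\geq2$,
\[c\,\frac{m^{2k+3}}{(\log m)^{2k+2}}\leq\rho_k(m)\leq C\,m^{2k+4}(\log m)^{k+2}.\]
Consequently, there are $c',C'>0$ such that for $r\geq2$, the least $m$ for which the $m$-local diagrams generate $\MP_{r,k}(\delta)$ satisfies
\[c'\,\frac{r^{1/(2k+4)}}{\sqrt{\log r}}\leq m\leq C'\,r^{1/(2k+3)}\log r.\]
\end{theorem}

\begin{proof}
We use the bounds $kv^{k+1}/(k+1)!\leq w_v\leq kv^{k+1}$.

For the upper bound, attach to each $S\subseteq\{1,\dots,J\}$ the $m$ sums $\sum_{v\in S}w_vv^j$ with $0\leq j<m$. Each is an integer between $0$ and $kJ^{m+k+1}$. Take $J=\lceil C_1m^2\log m\rceil$, with $C_1$ large in terms of $k$. Then $2^J>(kJ^{m+k+1}+1)^m$, so two subsets have the same sums. The difference of their indicator functions is a nonzero solution of size at most $kJ^{k+2}$.

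For the lower bound, take a nonzero solution of size $\rho=\rho_k(m)$. Let $v_0$ be the least point of its support. For an integer $J\geq1$, let $Z$ be the set of points of the support greater than $v_0+J$. Then $|Z|\leq2\rho/w_J$. Let $\mathrm{Ch}_d$ be the Chebyshev polynomial of degree $d=\lceil\sqrt J\log(4\rho)\rceil$, and put
\[q(x)=\mathrm{Ch}_d\Bigl(1+\frac{2(v_0+1-x)}J\Bigr)\prod_{v\in Z}\frac{v-x}{v-v_0}.\]
This polynomial vanishes on $Z$ and satisfies $|q|\leq1$ on $[v_0+1,v_0+J]$. On the other hand,
\[q(v_0)=\mathrm{Ch}_d\Bigl(1+\frac2J\Bigr)\geq\frac12\Bigl(1+\frac2{\sqrt J}\Bigr)^d\geq\frac12\exp\Bigl(\frac d{\sqrt J}\Bigr)\geq2\rho.\]
Since $\sum_{v\neq v_0}|a_v|w_v<2\rho$, it follows that $\sum a_vw_vq(v)\neq0$. By \eqref{eq:pte},
\[m\leq\deg q\leq\sqrt J\log(4\rho)+1+\frac{2\rho}{w_J}.\]
The upper bound gives $\log\rho=O_k(\log m)$. So for large $m$ we may take $J=\lfloor c_1m^2/(\log m)^2\rfloor$, with $c_1$ small enough that the first two terms total at most $m/2$. Then $\rho\geq mw_J/4$, as required. Small values of $m$ are absorbed into $c$.

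The last statement follows by inverting these bounds and applying Theorem \ref{thm:main}.
\end{proof}

\begin{rema}
We do not know the true exponent of $\rho_k(m)$ within $[2k+3,2k+4]$. By Theorem \ref{thm:main}, this is a question about the Diophantine system \eqref{eq:pte} alone.
\end{rema}

\end{document}
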